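# Multifractality of the Current Distribution in the Three-Dimensional Random Resistor Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the current distribution of the random resistor network on the cubic lattice is multifractal at the percolation threshold. At unit total current, the moment of order $q$ is smaller than the moment of order $q'$ by a power of the lattice size whenever $0\le q'\le2$ and $q>q'$. In particular, the second and fourth moments have different exponents. We also prove that every moment exceeds the mean number of singly connected bonds by a power of the lattice size. Apart from classical inequalities, the only input is a recent bound of Guo, Li and Zeng on the probability of crossing an annulus.

## I. Introduction

It has been believed since 1985 that the currents in a critical percolation cluster cannot be described by a single scale [1,2]. The evidence comes from hierarchical models [2], from expansions around six dimensions [3,4], and from simulations. In three dimensions, Batrouni, Hansen and Larson [5] measured the second, fourth and sixth moments on lattices of size up to $80^3$ and concluded that the distribution is multifractal. Later simulations refined the conductivity exponent [6] and the geometrical exponents [7].

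Much less has been proved. Every moment is at least the number of singly connected, or red, bonds, whose exponent Coniglio identified as $1/\nu$ [8]. In the plane, the resistance exponent is now known to exist [9]. In three dimensions we know of no earlier proof that any two moments have different exponents, or that any of these exponents differs from that of the red bonds.

The purpose of this paper is to prove both statements. This has become possible through recent progress on critical connection probabilities [10,11]. We use one such estimate, Eq. (1) below. The remaining work is to do without the planar tools of arm separation and comparison of resistances with a deterministic scale. We replace them by counting. If a cluster can be cut cheaply in many places, then a cut cluster can usually be repaired in many places, and two repairs together form a loop.

Section II describes the model and the tools. Section III states and proves the results on the moments. Section IV discusses their consequences and limits.

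## II. Model and Method of Solution

We use the geometry of Ref. [5]. The lattice has $L^3$ sites and is periodic in the two horizontal directions. The top and bottom planes are plates, each treated electrically as one vertex. Each bond is independently open, with resistance 1, with probability $p=p_c$. We write $\mathbb P,\mathbb E$ for this law, and $\langle\cdot\rangle$ for the average conditioned on an open path joining the plates. Constants $c,C$ are positive and independent of $L$, which is taken large.

Let $W(r,r')$ be the probability that an open path joins $[-r,r]^3$ to the boundary of $[-r',r']^3$ in $\mathbb Z^3$. Theorem 1.1 of Guo, Li and Zeng [11] gives $\kappa\in(0,1)$ such that
$$W(r,r')\le C(r/r')^{\kappa},\qquad 1\le r\le r'. \tag{1}$$
Their paper is a preprint, and its proof quotes an estimate from a companion paper still in preparation. Our results rest on (1), which is a form of the hyperscaling postulate of Ref. [12]. We also use the Harris and BK inequalities [13].

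A region of diameter $O(\ell)$, with $\ell\le L/3$, can be covered by boundedly many cubes of radius $r$ with $W(r,\ell/2)\le1/2$, unless $\ell$ itself is bounded. The Harris and BK inequalities therefore give the following.

**(H)** With probability at least $c$, no open lattice path starting in the region travels a distance $\ell$. The maximal number of disjoint such paths has an exponential tail, uniformly in $\ell$.

A bond is *red* if it is open and its removal disconnects the plates. Let $N$ be the number of red bonds.

**Lemma 1.** *The spanning probability $P_L$ is at least $cL^{-8}$, and $\langle N\rangle\ge cL^\kappa$.*

*Proof.* Put $n=\lfloor L/3\rfloor$. At $p_c$, the mean number of boundary sites of $[-n,n]^3$ joined to the origin inside this cube is at least 1 [14]. Some site of the top face is thus reached with probability at least $cn^{-2}$. Joining four translates of this event in the infinite cylinder gives the first bound by the Harris inequality.

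Next, choose a horizontal plane uniformly and explore the clusters that meet it. This decides whether the sample spans. By (1), any given bond is examined with probability at most $CL^{-\kappa}$. The inequality of Ref. [15] bounds the variance of an indicator by a constant times this probability times the mean number of pivotal bonds. Hence $P_L(1-P_L)\le CL^{-\kappa}\mathbb EN$. Finally, $1-P_L\ge c$ by (H). ∎

**Cells.** Let $\Lambda$ be a large multiple of 5, and define $K$ by $\Lambda^K\le L<\Lambda^{K+1}$. Regard all three coordinates as cyclic. Cutting each at the points $\lfloor kL/\Lambda^j\rfloor$ gives the *cells* of level $j$, for $0\le j\le K$. The whole grid may be translated by any of $L^3$ offsets. A bond belongs to the cell of its lower endpoint, and we view cells as sets of bonds. A cell of level $j<K$ has $\Lambda^3$ children. A cell of level $K$ has at most $3\Lambda^3$ bonds.

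For a cell $b$ of level at least 1, let $b^+$ and $b^{++}$ be the blocks of $3^3$ and $5^3$ cells centered on $b$. The *shell* of $b$ is $b^{++}\setminus b^+$.

By Menger's theorem and (H), the open crossings of the shell can be cut by a set of sites whose size has a uniform exponential tail. Choose a smallest such set by a fixed rule and add the two plates. This gives the set $\Sigma_b$ of *terminals*.

Call a vertex *inner* if it can be reached from an endpoint of a bond of $b^+$ along open shell bonds without meeting $\Sigma_b$. Let $\mathrm{In}\,b$ consist of $b^+$ and the open bonds at inner vertices. All bonds at inner vertices lie in $b^{++}$. The network $\mathrm{In}\,b$ meets the rest of the open network only at terminals. Both $\Sigma_b$ and the set $\mathrm{In}\,b$ are determined by the shell.

We call $b$ *blocked* if no open lattice path in $b^+$ leads from an endpoint of a bond of $b$ to an endpoint of a bond outside $b^+$. This is a decreasing event, of probability at least some $c_0>0$ by (H). When it occurs, deleting $b$ changes no resistance between such outside endpoints or plates, since no self-avoiding path between them can use $b$.

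**Branches.** Color the cells of each level with 125 colors, according to their indices modulo 5. The *rivals* of a cell are its siblings of the same color. A *branch* is a sequence of cells, each a child of the previous one.

Along a branch the shells are disjoint. So are the sets $b^{++}$, as $b$ runs over all rivals of cells of the branch. Suppose that each cell $b$ is declared *bad* by an event in $b^{++}$ of probability at most $\delta$, and *good* otherwise. Independence then gives, for a fixed branch with $J$ steps,
$$\mathbb P(\text{more than }J\text{ bad rivals})\le\binom{\Lambda^3J}{J}\delta^J\le(3\Lambda^3\delta)^J. \tag{2}$$
This use of independence across scales is standard; see Ref. [16].

**Lemma 2.** *Let $0<\alpha<1$, $\Lambda^\alpha\ge1100$, $m\ge1/\alpha$ and $J\ge m/\alpha$. Consider the tree below a cell, cut off at a depth at most $J$. Suppose that each good cell has at most $\Lambda^{\alpha m}$ marked descendants $m$ levels below it. Call a good cell on a branch an exception if the branch passes through an unmarked cell $m$ levels below it. Then at most $\Lambda^{11\alpha J}$ leaves have a branch with at most $J$ bad rivals and at most $\alpha J$ exceptions.*

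*Proof.* Descend the tree at random, choosing each time one of three moves with probability $1/3$:

1. jump to a uniform marked descendant;
2. pick a uniform color, then a uniform bad child of that color;
3. pick a uniform child.

The descent stops if the chosen move is impossible.

To follow a given branch, use move 1 at a good cell whenever it stays on the branch. Otherwise use move 2 if the next cell is bad, and move 3 if it is good. Each move 3 lands on a cell that starts a jump, is an exception, or lies in the last $m$ levels. There are thus at most $J/m+\alpha J+m\le3\alpha J$ such moves.

A move 2 to a cell with $k$ bad rivals has probability $1/[375(1+k)]\ge\mathrm e^{-k}/375$. Each leaf in question is therefore reached with probability at least
$$(375\,\mathrm e)^{-J}\Lambda^{-9\alpha J}\Lambda^{-\alpha J}\ge\Lambda^{-11\alpha J}.$$
These probabilities sum to at most 1. ∎

**Test potentials.** For a set $U$ of bonds, let $R_U$ be the effective resistance of its open part. Given a unit of resistance $\tau$, put
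$$r_U=R_U/\tau,\qquad \mathcal E_U(\chi)=\tau\sum_{e\in U\text{ open}}(\nabla_e\chi)^2 .$$
We use three elementary facts.

**(F1)** $|\chi(a)-\chi(a')|^2\le r_U(a,a')\,\mathcal E_U(\chi)$.

**(F2)** Assign values 0 or 1 to $n$ vertices, so that $r_U\ge T$ between vertices with different values. The assignment extends to a function with $\mathcal E_U\le n^2/T$. Indeed, after the other vertices are eliminated, each direct conductance is at most the corresponding effective conductance.

**(F3)** Given $\chi$ and $n$ vertices, there is an $(n+1)$-Lipschitz function $f$, with $f(0)=0$ and $f(1)=1$, such that $f\circ\chi$ equals 0 or 1 on those vertices. Let $f$ rise on an open subinterval of $[0,1]$ of length $1/(n+1)$ that contains none of the $n$ values. This *rounding* multiplies the energy of each bond by at most $(n+1)^2$.

## III. Current Distribution

Let $i_e$ be the current in bond $e$ when a unit current passes between the plates. The moments are
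$$M_q(L)=\Big\langle\sum_{e:\,i_e\ne0}|i_e|^q\Big\rangle,\qquad q\ge0 .$$
Thus $M_0$ counts the current-carrying bonds, and $M_2=\langle R\rangle$ is the mean resistance. At fixed $L$, the moments decrease to $M_\infty=\langle N\rangle$. We set
$$y(q)=\limsup_{L\to\infty}\frac{\ln M_q}{\ln L},\qquad 0\le q\le\infty .$$
Our bounds hold for all large $L$, so the lower limit would serve equally well.

**Theorem 1.** *For every $\beta\in(0,1)$ there is $c>0$ such that, outside an event of probability $L^{-17}$, every spanning sample satisfies*
$$\sum_e|i_e|^3\le L^{-c}\sum_e i_e^2+L^\beta. \tag{3}$$
*Moreover, there is $c>0$ such that, for all $0\le q'\le2$ and $q>q'$,*
$$M_q\le L^{-c\min(q-q',1)}M_{q'}. \tag{4}$$

**Theorem 2.** *There are $c,c'>0$ such that, for integers $1\le m\le c\ln L$,*
$$\big\langle\#\{e:|i_e|\ge2^{-m}\}\big\rangle\ge\Big(\frac{c\ln L}{m}\Big)^mM_\infty. \tag{5}$$
*Consequently $M_q\ge\frac12L^{c'2^{-q}}M_\infty$ for every $q\ge0$.*

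Together with Lemma 1, these theorems give
$$y(0)>y(1)>y(2)>y(4)\ge y(6)>y(\infty)>0. \tag{6}$$
An affine function that decreases cannot stay positive. Hence $y(2),y(4),y(6),\dots$ do not all lie on one line. For comparison, the exponents measured in Ref. [5] correspond to $y(2)\approx1.28$ and $y(4)\approx y(6)\approx1.21$, while $1/\nu\approx1.14$ [7].

### A. Many bottlenecks produce a loop

Fix $\tau,T,A_1>0$ and positive integers $D,m$. Put
$$n_0=2^{2D(D+1)}+1,\quad s=D(n_0+1),\quad C_1=(s+1)^2D^2,\quad C_*=(s^2+3)C_1 .$$
A cell is *crowded* if it has more than $D$ terminals. Let $b$ be uncrowded, let $\pi$ be a partition of $\Sigma_b$, and let $\lambda:\Sigma_b\to\{0,1\}$. In the following definitions, $x$ and $x'$ are descendants $m$ levels below $b$.

- The cell $b$ has *type* $\pi$ if $r_{\mathrm{In}\,b}\le T$ within classes of $\pi$, and $r_{\mathrm{In}\,b}>T$ between classes. The type is *strong* if the latter resistances exceed $C_*T$.
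- The cell $x$ is a *$\lambda$-neck* if it is uncrowded and $\lambda$ has an extension with $\mathcal E_x\le A_1$ and $\mathcal E_{\mathrm{In}\,b\setminus x}\le1/(C_*T)$.
- A cell $b$ of type $\pi$ has a *$\lambda$-loop* at $x,x'$ if two conditions hold. First, $\lambda$ has an extension with energy at most $C_*A_1$ on $x\cup x'$ and at most $1/T$ on the rest of $\mathrm{In}\,b$. Second, resistances within classes stay at most $T$ when either one of $x,x'$ is deleted.

Given the shell of $b$, call $(\pi,\lambda)$ *fertile* if $b$ has type $\pi$ and a $\lambda$-loop with conditional probability at least $\Lambda^{-9m}$.

**Lemma 3.** *If $(\pi,\lambda)$ is not fertile, then*
$$\mathbb E\big[\#\{\lambda\text{-necks}\}\,\mathbf 1(b\text{ has strong type }\pi)\,\big|\,\text{shell}\big]\le(125n_0+1)/c_0 .$$

*Proof.* We condition on the shell throughout. By the Harris inequality and Strassen's theorem [17], the law in $x^+$ conditioned on $x$ being blocked can be coupled below the unconditioned law.

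Sample $\omega$ from $\mathbb P$. For each blocked $x$, use this coupling, independently, to open further bonds in $x^+$. Call the result $\omega^x$. Given that $x$ is blocked, $\omega^x$ has law $\mathbb P$. If $x\ne x'$ have the same color, the same holds for the configuration $\omega^{xx'}$ with both changes, given that both are blocked.

Call $x$ a *repair* if it is blocked in $\omega$ and if, in $\omega^x$, it is a $\lambda$-neck and $b$ has strong type $\pi$. The expectation in the lemma is at most $1/c_0$ times the mean number of repairs.

We claim that among any $n_0$ repairs of one color there are two for which $\omega^{xx'}$ has type $\pi$ and a $\lambda$-loop. A union bound over pairs then shows that $125n_0$ or more repairs occur with probability at most $\Lambda^{6m}\Lambda^{-9m}$. There are never more than $\Lambda^{3m}$ repairs, so the lemma follows from the claim.

Let $\Sigma$ consist of the terminals of $b$ and of the $n_0$ repairs. Then $|\Sigma|\le s$, and none of the changes affects $\Sigma$. For each repair $x$, consider in $\omega^x$ its neck function, together with the extensions (F2) of the indicators of the classes of $\pi$. Round these functions on $\Sigma$. They form a vector $\chi^x$ with at most $D+1$ components, each of energy at most $C_1/(C_*T)$ outside $x$.

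Join two points of $\Sigma$ when $r_{\mathrm{In}\,b}<C_*T/C_1$ between them in $\omega$, and call the connected components *pieces*. Since $x$ is blocked in $\omega$ and $\omega\le\omega^x$, (F1) shows that $\chi^x$ is constant on each piece.

We now use the random labeling argument for set-pair inequalities of Bollobás type [18]. Give each piece an independent uniform binary vector. The labels agree with $\chi^x$ on $\Sigma_b\cup\Sigma_x$ with probability at least $2^{-2D(D+1)}$. By the choice of $n_0$, some labeling agrees in this way with two repairs $x,x'$.

In $\omega^{xx'}$, use $\chi^x$ on $\mathrm{In}\,x$ and $\chi^{x'}$ on $\mathrm{In}\,x'$. Elsewhere use the extension (F2) of the labeling in $\omega$. These functions agree where they meet. Outside $x\cup x'$, each component has energy at most
$$(s^2+2)C_1/(C_*T)<1/T .$$
For the class indicators this bounds the total energy, so resistances between classes exceed $T$. The component extending $\lambda$ has energy at most $2C_1A_1$ on $x\cup x'$.

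Finally, $\omega^{xx'}\setminus x$ contains $\omega^{x'}\setminus x$. In $\omega^{x'}$ the cell $x$ is blocked and $b$ has type $\pi$. Hence resistances within classes are at most $T$ without $x$, and likewise without $x'$. ∎

### B. Splitting of the current in a cell

Given a potential $u$, each open bond spans an interval of potential values of length $|i_e|$. Let $F(U,v)$ be the sum of $|i_e|$ over the open bonds of $U$ whose interval contains $v$, and put
$$Q(U)=\int F(U,v)^2\,dv .$$
The set function $Q$ is superadditive, and $Q(U)\ge\sum_{e\in U}|i_e|^3$. For the whole sample at unit current, $Q=R$. We shall show that a fixed fraction of $Q$ is lost at many subdivisions.

**Lemma 4.** *Let $0<\alpha<1$, $\Lambda^\alpha\ge1100$ and $\delta>0$. For every large $J$ and every $A\ge1$ there is $\epsilon\in(0,1)$ such that each cell $B$ of level $1,\dots,K-J$ has the following property with probability at least $1-\delta$. Let $u$ be any potential on $\mathrm{In}\,B$, harmonic at the inner vertices, with $Q_B:=Q(\mathrm{In}\,B)>0$. If*
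$$\int F(x,v)\,F(\mathrm{In}\,B\setminus x,v)\,dv\le\epsilon Q_B \tag{7}$$
*for all descendants $x$ down to depth $J$, then at most $\Lambda^{12\alpha J}$ descendants at depth $J$ have $Q(x)\ge Q_B/A$.*

The property depends only on the bonds of $B^{++}$.

*Proof.* All cells in this proof belong to the tree of depth $J$ below $B$. Its deepest cells are called leaves. Choose $D$ large, depending only on $\alpha$ and $\Lambda$. By (H) and the disjointness of shells along a branch, the following event has probability tending to 1 as $J\to\infty$.

**(E1)** Every cell has at most $J^2$ terminals, and no branch has more than $\alpha J/2$ crowded cells.

Assume (E1), and suppose that some $u$ violates the property. We shall derive a contradiction on two further events of probability tending to 1. The number $\epsilon$ is chosen last.

*Step 1: two terminals.* Decompose the current into paths between terminals of $B$ along which $u$ decreases. Group the paths by their endpoints, giving at most $J^4$ groups.

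Write the group from $y$ to $z$ as $I\theta$, where $\theta$ is a unit flow. Let $F_\theta$ be its contribution to $F$, and put $V=u(y)-u(z)$. Then $F_\theta(\mathrm{In}\,B,v)$ equals $I$ on $(u(z),u(y))$ and vanishes elsewhere. Since $I|\theta_e|\le|i_e|$,
$$I^2V\le Q_B,\qquad I^2\sum_{e\in U}\theta_e^2\le\int F_\theta(U,v)\,dv\le IV. \tag{8}$$
In particular, $R_{\mathrm{In}\,B}(y,z)\le V/I$.

By the triangle inequality in $L^2$ and the pigeonhole principle, there are one group and a set $\mathcal G$ of more than $\Lambda^{12\alpha J}/J^4$ leaves such that $\int F_\theta(x,v)^2dv\ge Q_B/(AJ^8)$ for $x\in\mathcal G$. It follows that
$$Q_B\le AJ^8I^2V,\qquad \int F_\theta(x,v)\,dv\ge \frac{IV}{AJ^8}\quad(x\in\mathcal G). \tag{9}$$

We shall use the following observation twice.

**(★)** If $\int F_\theta(x,v)\,dv\ge IV/A'$, there is a function $\chi$ with $\chi(y)=1$ and $\chi(z)=0$, equal to 0 or 1 at all terminals of all cells, such that
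$$\sum_{x}(\nabla\chi)^2\le A_0\frac IV,\qquad \sum_{\mathrm{In}\,B\setminus x}(\nabla\chi)^2\le\epsilon A_0\frac IV .$$
The sums run over open bonds, and $A_0$ depends only on $A',A,J,\Lambda$.

To see this, let $S=\{v:F_\theta(x,v)\ge I/(2A')\}$, so that $|S|\ge V/(2A')$. Put $\chi(a)=|S\cap(-\infty,u(a)]|/|S|$. Bond by bond,
$$\sum_U(\nabla\chi)^2\le|S|^{-2}\int_SF(U,v)\,dv\le\frac{2A'}{I|S|^2}\int F(x,v)F(U,v)\,dv .$$
Now apply $Q(x)\le Q_B$, (7) and (9), and round by (F3).

*Step 2: the unit and the threshold.* Take $x_0\in\mathcal G$ and apply (★) with $A'=AJ^8$. Terminals of $x_0$ with different values of $\chi$ have $R_{\mathrm{In}\,x_0}\ge V/(2A_0I)$.

Some such pair $a,a'$ also has $R_{\mathrm{In}\,x_0}\le2J^4V/I$. Otherwise (F2) would let us change $\chi$ inside $\mathrm{In}\,x_0$ so that its total sum of squared gradients is below $I/V$. This contradicts $R_{\mathrm{In}\,B}(y,z)\le V/I$. Set
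$$\tau=2A_0R_{\mathrm{In}\,x_0}(a,a'),\qquad A_1=8A_0^2J^4 .$$
Then $V/I\le\tau\le4A_0J^4V/I$. In particular, $r_{\mathrm{In}\,B}(y,z)\le1$. For every cell $x$ containing a member of $\mathcal G$, (★) gives a function with
$$\mathcal E_x(\chi)\le A_1,\qquad \mathcal E_{\mathrm{In}\,B\setminus x}(\chi)\le A_1\epsilon. \tag{10}$$

Consider the thresholds
$$T=4(\Lambda^{3J}D^2+2)\,C_*^{\,h},\qquad h=0,\dots,\Lambda^{3J}J^4 .$$
There are at most $\Lambda^{3J}J^4$ resistances $r_{\mathrm{In}\,b}$ between two terminals of a cell $b$. For some $h$, none lies in $(T,C_*T]$. Resistance obeys the triangle inequality, so every uncrowded cell then has a strong type. Take $\epsilon$ so small that $A_1\epsilon\le1/(C_*T)$ for all these thresholds.

Naming terminals by their indices, there are at most $\Lambda^{7J}$ choices of $(x_0,a,a',y,z,h)$ for large $J$. For each choice, condition on $x_0^{++}$ and on the shell of $B$. This makes $\tau,T,y,z$ deterministic. Call $b$ *spoiled* if $b^{++}$ meets $x_0^{++}$. There are at most $9^3$ spoiled cells per level, and the conditioning does not affect the others.

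*Step 3: two likely events.* Fix one of the choices. Declare an unspoiled cell bad if it is crowded, or if it has depth at most $J-m$, a strong type $\pi$, and more than $n_1$ $\lambda$-necks for some nonfertile $(\pi,\lambda)$. All other cells are good.

There are at most $(2D)^D$ pairs $(\pi,\lambda)$. By Lemma 3, we can fix $n_1$, independently of $m,J,A$, so that a cell is bad with probability at most $\Lambda^{-14}$. Then fix $m\ge1/\alpha$ with $\Lambda^{\alpha m}\ge2^Dn_1$. By (2), the next event fails with probability at most $\Lambda^{10J}(3\Lambda^{-11})^J$, which tends to 0.

**(E2)** For every choice, no branch has more than $J$ bad rivals.

Now also fix a level, of depth at most $J-m$, and a color. Let $\mathcal B$ be the family of unspoiled, uncrowded cells with this level and color. Condition further on all bonds outside $\bigcup_{b\in\mathcal B}b^+$. On the event that all members have types, condition on those types. The configurations in the sets $b^+$ remain independent.

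Call $(b,\lambda)$ *forced* if there is a function $\chi$ on $\mathrm{In}\,B$ such that:

- $\chi(y)=1$, $\chi(z)=0$, and $\chi=\lambda$ on $\Sigma_b$;
- on the terminals of every other member of $\mathcal B$, it takes values 0 or 1 and is constant on classes;
- its energy outside $\bigcup_{b'\in\mathcal B}\mathrm{In}\,b'$ is at most $1/T$.

Being forced and being fertile are both decided by the conditioning. In each cell that has a forced fertile $\lambda$, select one. The corresponding loop occurs with conditional probability at least $\Lambda^{-9m}$. The next event therefore fails with probability at most $125J\Lambda^{7J}(1-\Lambda^{-9m})^{J^2}$, which tends to 0.

**(E3)** For every choice, level and color, if all members of $\mathcal B$ have types and at least $J^2$ have a forced fertile $\lambda$, then some forced $(b,\lambda)$ has a $\lambda$-loop.

None of these probability bounds depends on $A$ or $\epsilon$.

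*Step 4: a loop exists.* Return to the choice made in Step 2. Call a cell *rich* if it is spoiled. Also call it rich if it is good and has more than $2^Dn_1$ uncrowded descendants, $m$ levels below, that contain members of $\mathcal G$. For a good cell that is not rich, mark these descendants. Rich cells receive no marks.

Every branch contains a rich cell, since $B$ is spoiled. Below and including its last rich cell, the branch of a member of $\mathcal G$ has at most $1+\alpha J/2\le\alpha J$ exceptions, by (E1). By Lemma 2 and (E2), each rich cell is the last one for at most $\Lambda^{11\alpha J}$ members of $\mathcal G$. There are thus at least $\Lambda^{\alpha J}/J^4$ rich cells. For large $J$, at least $J^2$ unspoiled ones share a level and a color.

Each of these is uncrowded and has a strong type $\pi$. By (10), it has more than $n_1$ $\lambda$-necks for one $\lambda$. Since the cell is good, $(\pi,\lambda)$ is fertile. The function in (10) also shows that $\lambda$ is forced, because (F1) makes it constant on the classes of the other cells. By (E3), some forced $(b,\lambda)$ has a $\lambda$-loop, at $x,x'$ say.

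*Step 5: the contradiction.* Take the function showing that $(b,\lambda)$ is forced. Extend it into $\mathrm{In}\,b$ by the loop function, and into the other members of $\mathcal B$ by (F2). Its energy is at most $C_*A_1$ on $x\cup x'$, and at most $(\Lambda^{3J}D^2+2)/T\le1/4$ elsewhere.

Pair its gradient with $\theta$ and use $\sum\theta_e^2\le\tau$. The Cauchy–Schwarz inequality gives
$$1\le\tfrac12+\Big(C_*A_1\tau^{-1}\sum_{e\in x\cup x'}\theta_e^2\Big)^{1/2}.$$
By (8), one of the two cells, say $x$, satisfies the hypothesis of (★) with $A'=8C_*A_1$. We obtain a function $\psi$ with $\psi(y)=1$ and $\psi(z)=0$. For small $\epsilon$, its energy outside $x$ is less than $1/T$.

Resistances within the classes of $b$ are at most $T$ without $x$. By (F1), $\psi$ is constant on these classes. Replace it in $\mathrm{In}\,b$ by the extension (F2). Its total energy is then at most $(1+D^2)/T<1$, which contradicts $r_{\mathrm{In}\,B}(y,z)\le1$. ∎

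### C. The low moments

*Proof of Theorem 1.* Put $\alpha=\beta/140$, and choose $\Lambda\ge48/\alpha$ with $\Lambda^\alpha\ge1100$. A cell of level $1,\dots,K-J$ is now called bad if it fails the property of Lemma 4. All other cells are good.

By (2), we can fix $\delta$ so that, with probability at least $1-L^{-17}$, no branch for any offset has more than $K$ bad rivals. We work on this event. Fix $J\ge1/\alpha$ as in Lemma 4, then $A$ large, then $\epsilon$.

Call a cell $B$ *central* if $B^{++}$ lies in its parent $P$. Call $P$ *lossy* if its descendants $x$ at depth $J+1$ satisfy
$$\sum_xQ(x)<(1-\epsilon/A)\,Q(P).$$
If $B$ is good and central and $P$ is not lossy, mark the descendants $x$ of $B$ at depth $J$ for which $Q(x)\ge Q(P)/A>0$. Otherwise mark none.

When there is a mark, $Q(P)\le AQ_B$. Moreover,
$$Q(P)-\sum_xQ(x)=\sum_x\int F(x,v)F(P\setminus x,v)\,dv .$$
Hence (7) holds, also for unions of the cells $x$. Since $Q_B\le Q(P)$, Lemma 4 allows at most $\Lambda^{12\alpha J}$ marks.

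For a uniform offset, the level-$j$ cell of a given bond is noncentral with probability at most $24/\Lambda\le\alpha/2$. Each bond therefore lies in at most $\alpha K$ noncentral cells for at least half of the offsets. At the cost of a factor 2, it suffices to bound the contribution of such bonds for each offset. We divide their level-$K$ cells $x$ into three groups.

(i) The cells with $Q(x)<L^{-3}$ contribute at most 1 to $\sum|i_e|^3$.

(ii) Consider the cells with more than $\alpha K$ lossy ancestors. Fix a residue modulo $J+1$, and let $k(x)$ count the lossy ancestors at levels with that residue. Superadditivity and induction down the tree give
$$\sum_xQ(x)(1-\epsilon/A)^{-k(x)}\le R .$$
This group therefore contributes at most $(J+1)(1-\epsilon/A)^{\alpha K/(J+1)}R$.

(iii) Let $b_0\supset\dots\supset b_K$ be the branch of a remaining cell. Then $Q(b_0)/Q(b_K)\le L^7$. The number of $j$ with $Q(b_{j-1})>AQ(b_{j+J})$ is at most $7(J+1)\ln L/\ln A$, which is at most $\alpha K$ for large $A$. The branch thus has at most $3\alpha K+1$ exceptions. Apply Lemma 2 with $(12\alpha,J,K)$ in place of $(\alpha,m,J)$. There are at most $L^{132\alpha}$ such cells. Since $|i_e|\le1$, they contribute at most $3\Lambda^3L^{132\alpha}$.

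Adding the three contributions proves (3).

Now take $\beta=\kappa/2$ and average. By Lemma 1, the exceptional event contributes $O(L^{-6})$, and $M_2\ge cL^\kappa$. Hence $M_3\le L^{-c}M_2$. By Hölder's inequality, $\ln M_q$ is convex in $q$. For $q'\le2$ and $0<h\le1$, its slope on $[q',q'+h]$ is at most its slope on $[2,3]$. Since $M_q$ is nonincreasing, (4) follows. ∎

### D. The high moments

We prove Theorem 2 by surrounding a red bond with nested bypasses, much as in the hierarchical model of Ref. [2].

Let $\mu$ be the law of a pair $(\omega,e)$, with $e$ red in $\omega$, whose weights are proportional to $\mathbb P(\omega)$. Put $\xi=\omega-e$. A *contact* is a closed bond of $\xi$ whose opening joins the plates. Given $\omega$, the bond $e$ is uniform among the red bonds. Given $\xi$, it is uniform among the contacts.

*Step 1: nested bypasses.* Number the red bonds $e_1,\dots,e_N$ in order, with $e=e_i$. Removing them splits the spanning cluster into blobs $V_0,\dots,V_N$, dangling ends included. Let $u_k,v_k$ be the points where the current enters and leaves $V_k$. No single bond of $V_k$ separates them.

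A contact $f\ne e$ joins some $V_k$ to some $V_l$, where $k<i\le l$. Its two *depths* are $i-k$ and $l-i+1$. Let $w(f)$ be the number of bonds of $H_f=V_k\cup\{f\}\cup V_l$ that separate $u_k$ from $v_l$ in $H_f$. Call $f$ *slow* if $R(\xi+f)\ge R(\omega)$.

A set $\Gamma$ of $m$ slow contacts is *nested* if it can be ordered so that both depths increase strictly. We claim that $e$ then carries at least $2^{-m}$ in $\omega'=\omega+\Gamma$.

For one contact, replace the three-terminal networks $V_k,V_l$ by equivalent stars. This leaves two parallel branches, through $e$ and through $f$. Slowness says that the branch through $e$ has no larger resistance, so it takes at least half of the current. Inner bypasses only lower its resistance. Outer bypasses only change the total current entering at $u_k$. The fractions multiply, which proves the claim.

Suppose next that $\Gamma'$ is any set of $m$ bonds whose removal from $\omega'$ makes $e$ red. For each $f\in\Gamma$, a self-avoiding crossing through $e$ visits $u_k$ and $v_l$ on opposite sides of $e$. Thus $\Gamma'$ must separate these points in $H_f$. The $m$ graphs $H_f$ are disjoint, so $\Gamma'$ consists of one separating bond from each. There are at most $\prod_{f\in\Gamma}w(f)$ such sets.

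Consequently, for fixed $(\omega',e)$, the weights $\prod_{f\in\Gamma} w(f)^{-1}$ of all its representations sum to at most 1. This gives
$$\big\langle\#\{e:|i_e|\ge2^{-m}\}\big\rangle\ge M_\infty\Big(\frac p{1-p}\Big)^m\,\mathbb E_\mu\sum_{\Gamma\text{ nested},\,|\Gamma|=m}\ \prod_{f\in\Gamma}\frac1{w(f)}. \tag{11}$$

*Step 2: red bonds and contacts are equally numerous.* Choose $\Lambda$ afresh, with $\kappa\ln\Lambda\ge23$. Let $b_j$ be the level-$j$ cell of $e$. Write $N(U)$ and $Z(U)$ for the numbers of red bonds of $\omega$ and contacts of $\xi$ in $U$. Put
$$\Delta_j=\ln\frac{N(b_{j-1})}{N(b_j)},\qquad \Delta_j'=\ln\frac{Z(b_{j-1})}{Z(b_j)},\qquad z_j=\ln\frac{Z(b_j)}{N(b_j)} .$$
The *weight* of a sequence of events $E_j$ is $\mathbb E_\mu\sum_{j=1}^K\Delta_j\mathbf 1(E_j)$. The *primed weight* uses $\Delta_j'$ instead. By Jensen's inequality and Lemma 1, the total weight is at least
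$$\ln\langle N\rangle-\ln(3\Lambda^3)\ge22K .$$

Uniformity of $e$ gives $\mu(\Delta_j>t)\le\Lambda^3\mathrm e^{-t}$, and likewise for $\Delta_j'$. By the Cauchy–Schwarz inequality, we can fix $\eta>0$ so that events of $\mu$-probability at most $\eta$ have both weights at most $K$.

For a cell $b$, fix the bonds in $b^{++}\setminus b$ and a partition of $\Sigma_b$ describing the connections outside $\mathrm{In}\,b$. Spanning is then a function of the configuration $\sigma$ in $b$. Let $d(\sigma)$ count its pivotal bonds, and let $\sigma^f$ be $\sigma$ with $f$ flipped.

For a constant $a_1$, let $\Phi(\sigma)$ be the fraction of pivotal $f$ with $d(\sigma^f)\le d(\sigma)/a_1$. Set $\Phi=0$ if there are no pivotal bonds. Changing variables from $\sigma$ to $\sigma^f$ gives
$$\mathbb E\Phi\le\frac1{a_1}\,\mathbb E\sum_{f\text{ pivotal}}\frac1{d(\sigma^f)}\le\frac C{a_1}.$$

Now call $b$ bad if $|\Sigma_b|>D$, or if $\Phi>\eta$ for some partition. Taking $D$ and then $a_1$ large makes the probability of this as small as we wish. By (2), with probability at least $1-L^{-20}$ no branch has more than $K$ bad rivals. By Lemma 1, the laws of $\omega$ and $\xi$ have density at most $CL^{11}$ with respect to $\mathbb P$. In either configuration, the $\mu$-mean number of bad rivals along the branch of $e$ is thus at most $K+1$.

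Given $\omega$ and $b_{j-1}$, let $\rho_b$ be the probability that $b_j=b$. Let $\bar\rho_b$ be the probability that $b_j$ has the color of $b$. Since $\rho\ln(\bar\rho/\rho)\le\bar\rho-\rho$,
$$\sum_{b\text{ bad}}\rho_b\ln\frac1{\rho_b}\le\ln125+\sum_{b\text{ bad}}(\bar\rho_b-\rho_b).$$
The last sum is the mean number of bad rivals of $b_j$. Hence the events "$b_j$ is bad in $\omega$" have weight at most $7K$.

Put $\ell=\ln a_1$. The event that $b_j$ is good in $\omega$ and $z_j\le-\ell$ has probability at most $\eta$. So the events "$b_j$ is bad in $\omega$, or $z_j\le-\ell$" have weight at most $8K$. By the same argument in $\xi$, the events $z_j\ge\ell$ have primed weight at most $8K$.

To convert the last bound, let $\phi(z)=\max(z-2\ell,0)$. For large $a_1$ we have $\phi(z_K)=0$. Since $z_{j-1}=z_j-\Delta_j+\Delta_j'$,
$$\phi(z_{j-1})-\phi(z_j)\le\Delta'_j\mathbf 1(z_j+\Delta_j'>2\ell)-\Delta_j\mathbf 1(z_j-\Delta_j\ge2\ell).$$
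The left sides have a nonnegative sum. For large $a_1$, the events $\Delta_j>\ell$ and $\Delta_j'>\ell$ have probability at most $\eta$. It follows that the events $z_j\ge3\ell$ have weight at most $10K$.

*Step 3: regular levels.* Put $a=a_1^4$ and $a'=(2D+D^2)/\eta$. Two contacts in $b$ are *equivalent* if their corresponding endpoints are connected in $\xi\cap\mathrm{In}\,b$. Each endpoint is connected there to a terminal, so there are at most $|\Sigma_b|^2$ classes. Call level $j$, with $b=b_j$, *regular* if the following hold.

**(R1)** $N(b^{++})\le aZ(b)$ and $Z(b^{++})\le aN(b)$.

**(R2)** With $d=\lfloor N(b)/a'\rfloor$, none of $V_{i-d},\dots,V_{i+d-1}$ contains a terminal of $b$.

**(R3)** At least $Z(b)/a'$ contacts $f$ equivalent to $e$ satisfy $R(\xi+f)\ge R(\omega)$ and are such that $\xi+f$ has at most $aZ(b)$ red bonds in $b^{++}$.

At each level, $\sum_bN(b^{++})=125N$. Hence $\mu\big(N(b_j^{++})>a_1N(b_j)\big)\le125/a_1$, and the same holds for $Z$. For large $a_1$, these events together have weight at most $K$. When they fail and $-\ell<z_j<3\ell$, (R1) holds.

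Suppose that $|\Sigma_b|\le D$. At most $2dD$ red bonds of $b$ violate (R2). For (R3), take the contacts that satisfy the bound on red bonds, and order them within each class by $R(\xi+f)$. Under (R1), $e$ is one of them. It can violate (R3) only if it is among the top $Z(b)/a'$ of its class.

By uniformity of $e$, these two failures have total probability at most $(2D+D^2)/a'=\eta$. The irregular levels therefore have weight at most $8K+10K+K+K=20K$.

Regular levels with $\Delta_j\ge1$ thus have weight at least $K$. By the Cauchy–Schwarz inequality, their mean number is at least $cK$. There are only $K$ levels, so with $\mu$-probability at least $c$ their number is at least $cK$, after decreasing $c$.

*Step 4: counting bypasses.* On this event, keep a fixed fraction of these levels to obtain regular cells $B_1\subset\dots\subset B_n$, with $n\ge cK$ and
$$N(B_{h+1})\ge2a^2a'N(B_h).$$
For $h\ge2$, let $\mathcal F_h$ consist of the contacts in (R3) for $B_h$ that lie outside $B_{h-1}^{++}$. By (R1),
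$$Z(B_{h-1}^{++})\le aN(B_{h-1})\le Z(B_h)/(2a').$$
Thus $|\mathcal F_h|\ge Z(B_h)/(2a')$.

Let $f\in\mathcal F_h$ join $V_k$ to $V_l$. A bond of $V_k$ that separates $u_k$ from $f$ also separates $v_k$ from $f$. It therefore lies on the path in $\mathrm{In}\,B_h$ from $e$ to $f$. The same holds in $V_l$. All bonds counted by $w(f)$ are thus red bonds of $\xi+f$ in $B_h^{++}$. By (R3),
$$\sum_{f\in\mathcal F_h}\frac1{w(f)}\ge\frac1{2aa'} .$$

The same paths show that $e_{k+1},\dots,e_l$ lie in $B_h^{++}$. By (R1), both depths of $f$ are at most $a^2N(B_h)$.

The blobs in (R2) for $B_{h-1}$ consist of inner vertices, so every bond touching them lies in $B_{h-1}^{++}$. Both depths of $f$ therefore exceed $N(B_{h-1})/a'$. It follows that contacts chosen from distinct families $\mathcal F_h$ with even $h$ form a nested set.

The expectation in (11) is hence at least
$$c\binom{\lfloor cK\rfloor}{m}(2aa')^{-m},$$
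which proves (5). Taking $m=\lfloor c\,2^{-q-1}\ln L\rfloor$ in (5) gives $M_q\ge2^mM_\infty$, a bound that is trivial when $m=0$. This completes the proof of Theorem 2. ∎

## IV. Conclusions

Starting from the crossing bound (1), we have proved the multifractality that Ref. [5] inferred from simulations, on the same lattice and with the same boundary conditions. The function $y(q)$ decreases strictly on $[0,2]$ and is below $y(2)$ for every $q>2$. It stays above the red-bond exponent at every finite order. Equation (3) also holds sample by sample, outside an event of polynomially small probability.

The usual scaling identifications are $y(\infty)=1/\nu$ and $t/\nu=1+y(2)$, where $t$ is the conductivity exponent. With them, (6) gives $t>1+\nu$, which excludes the formula $t=1+\nu$ of Ref. [19]. The noise exponent $2y(2)-y(4)$ lies strictly between its classical bounds $y(2)$ and $2y(2)-1/\nu$ [20].

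The method does not give useful numerical values for the gaps, and it does not show that $\ln M_q/\ln L$ converges. We have worked at constant current and have not proved equivalence with the constant voltage ensemble. Strict inequality between two exponents of order above two, such as $y(4)>y(6)$, remains open here. By Theorem 2 and convexity, it would follow from the commonly assumed identity $\lim_{q\to\infty}y(q)=y(\infty)$.
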